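\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\title{An existence criterion for astheno-K\"ahler metrics
and non-K\"ahler Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Abstract}.
\end{center}

A Hermitian metric $\omega$ on a compact complex manifold of dimension $n$ is called astheno-K\"ahler if $\ddb\omega^{n-2}=0$ [J-Y]. By a theorem of Chiose [Ch], a manifold of Fujiki class ${\cal C}$ with a metric satisfying $\ddb\omega=0$ is K\"ahler. Hence an astheno-K\"ahler threefold of class ${\cal C}$ is K\"ahler, and an astheno-K\"ahler Moishezon threefold is projective. Chiose and R\u{a}sdeaconu [C-R] have raised the problem of extending this to all dimensions. Non-K\"ahler manifolds with both an astheno-K\"ahler metric and a balanced metric were found in [F-G-V] and [L-U], but they are not of class ${\cal C}$. We show that the extension is false. For every $n\geq 4$ there is a smooth complete rational variety of dimension $n$ which is astheno-K\"ahler and not K\"ahler (Theorem 12).

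The metrics come from a criterion in dimension four. If the square of some Hermitian metric lies within a fixed absolute distance of a $\ddb$-closed form, then the manifold is astheno-K\"ahler (Theorem 7). No bound on derivatives is required. The criterion also decides exactly which members of a class of small resolutions are astheno-K\"ahler (Corollary 9).
\vspace{0.15cm}

\begin{center}
{\bf 1. Astheno-K\"ahler metrics on a compact fourfold}
\end{center}

In this section $X$ is a compact complex manifold of dimension $4$ with a fixed Hermitian metric $\omega_0$. Forms are smooth unless stated otherwise. Norms, adjoints, the star operator $*$ and the Chern connection $\nabla$ refer to $\omega_0$. Holomorphic coordinates centered at $x$ are called {\em adapted} if $\omega_0=i\sum dz_j\wedge d\bar z_j$ at $x$. The forms $dz_I\wedge d\bar z_J$ are then orthonormal at $x$.

A constant is {\em absolute} if it depends neither on $X$ nor on $\omega_0$. The letter $C$ stands for constants which need not be absolute. For the standard $L^p$ theory of pseudodifferential operators we refer to [T, Chapter XI]. We shall twice use the fact that every open covering of $X$ has a finite refinement in which each point lies in at most $9$ members.
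\vspace{0.2cm}

{\bf Definition 1}. (1) A form $\Psi$ is {\em pluriclosed} if $\ddb\Psi=0$.

(2) For a real function $\varphi$ and a $(1,0)$-form $v$ on $X$, put
$$\Phi(\varphi,v):=2\,(i\partial\varphi\wedge\dbar\varphi)\wedge(iv\wedge\bar v).$$
Such a $(2,2)$-form is called {\em elementary}.
\vspace{0.15cm}

{\bf Proposition 2} (cf. [K-S], [S]). {\em Let $\Pi$ be the $L^2$-orthogonal projection of $(2,2)$-forms onto the closure of the image of $\ddb$. Then $\Pi$ is a classical pseudodifferential operator of order $0$, and it preserves real forms. In adapted coordinates at $x$, its principal symbol at $x$ is independent of $X$, $\omega_0$ and $x$.}
\vspace{0.15cm}

{\em Proof}. By [K-S] and [S], the self-adjoint operator of order four
$$\Delta=\ddb\dbar^*\partial^*+\dbar^*\partial^*\ddb+\dbar^*\partial\partial^*\dbar+\partial^*\dbar\dbar^*\partial+\dbar^*\dbar+\partial^*\partial$$
is elliptic. Its Green operator $G$ is therefore a classical pseudodifferential operator of order $-4$.

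Write $u=h+\Delta Gu$ with $\Delta h=0$. Then $\dbar^*\partial^*h=0$, so $h$ is orthogonal to the image of $\ddb$. The images of $\partial^*$ and $\dbar^*$ are also orthogonal to it. Hence $\Pi=\ddb\dbar^*\partial^*G$. The principal symbols of these factors at $x$ depend only on the Hermitian vector space $T_xX$. Finally, the image of $\Pi$ is stable under conjugation, so $\Pi$ is real.
\vspace{0.2cm}

The operator in the next lemma is an analogue for $\ddb$ of the signature operator of Donaldson--Sullivan [D-S] and Iwaniec--Martin [I-M]. As in those papers, we use it to treat an equation whose coefficients are controlled only in the uniform norm.
\vspace{0.15cm}

{\bf Lemma 3}. {\em There is an absolute constant $A\geq 1$ with the following property. For every $(X,\omega_0)$ there are a number $K>0$ and a pseudodifferential operator $R$ of order $0$, from real $(2,2)$-forms to real $(1,1)$-forms, such that}

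(a) {\em $2\omega_0\wedge R\Phi-\Phi$ is pluriclosed for every $\Phi$, and}

(b) {\em $\|R\Phi\|\leq A\|\Phi\|$, where $\|u\|:=\|u\|_{L^{16}}+K\|u\|_{L^2}$.}
\vspace{0.15cm}

{\em Proof}. (i): The operator $*$ is an isometric involution of the real $(2,2)$-forms. It acts by $+1$ on the primitive $(2,2)$-forms and on $\omega_0^2$. It acts by $-1$ on the forms $\omega_0\wedge\gamma$ with $\gamma$ primitive of type $(1,1)$, and for these $|\omega_0\wedge\gamma|^2=2|\gamma|^2$. By the Lefschetz decomposition, there is a unique primitive real $(1,1)$-form $R\Phi$ with
$$2\omega_0\wedge R\Phi=(*-1)\,\Pi*\Phi .$$
Thus $R$ has order $0$, and $\|R\Phi\|_{L^2}\leq\|\Phi\|_{L^2}$.

By Stokes' theorem, a real $(2,2)$-form $\Psi$ is pluriclosed if and only if $\Pi*\Psi=0$. Also by Stokes' theorem, the product of two $\ddb$-exact $(2,2)$-forms has integral zero, which means that $\Pi*\Pi=0$. Therefore
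$$\Pi*(2\omega_0\wedge R\Phi)=\Pi(1-*)\Pi*\Phi=\Pi*\Phi .$$
This is (a).
\vspace{0.12cm}

(ii): In adapted coordinates at $x$, let $\sigma(y,\xi)$ be the principal symbol of $R$. By Proposition 2, $\sigma(0,\xi)$ is one fixed smooth symbol, homogeneous of degree $0$. Its Fourier multiplier is bounded on $L^{16}({\mathbb C}^4)$ by an absolute constant.

As $y\to0$, the difference $\sigma(y,\cdot)-\sigma(0,\cdot)$ tends to $0$ in $C^\infty(S^7)$. Expanding it in spherical harmonics, we see that the associated singular integral operator has $L^{16}$-norm at most $1$ on a small ball $U_x$ around $x$. We shrink $U_x$ so that the Euclidean $L^{16}$-norm and that of $\omega_0$ differ there by a factor of at most $2$.

Consequently there is an absolute constant $a$ with the following property. If $\chi\in C_c^\infty(U_x)$ and $0\leq\chi\leq1$, then $\chi R\chi$ differs by a compact operator on $L^{16}$ from an operator $\chi T\chi$, where $T$ has norm at most $a$ on $L^{16}(U_x)$.

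Refine $\{U_x\}$ to a finite covering of multiplicity at most $9$, and take subordinate functions $\chi_j\geq0$ with $\sum\chi_j^2=1$. The operator $R-\sum\chi_jR\chi_j$ has order $-1$, so it is compact. Hence $R=\sum\chi_jT_j\chi_j+R'$ with $R'$ compact, and
$$\Bigl\|\sum_j\chi_jT_j\chi_j\Phi\Bigr\|_{L^{16}}
\leq 9a\Bigl(\sum_j\|\chi_j\Phi\|_{L^{16}}^{16}\Bigr)^{1/16}
\leq 9a\,\|\Phi\|_{L^{16}} .$$

(iii): A bounded sequence in $L^{16}$ which tends to $0$ in $L^2$ tends weakly to $0$ in $L^{16}$. Since $R'$ is compact, it follows that there is $K>0$ with
$$\|R'\Phi\|_{L^{16}}\leq\|\Phi\|_{L^{16}}+K\|\Phi\|_{L^2}.$$
For this $K$ we get $\|R\Phi\|\leq(9a+1)\|\Phi\|_{L^{16}}+2K\|\Phi\|_{L^2}$. So (b) holds with $A=9a+2$.
\vspace{0.2cm}

Fix an absolute constant $c\geq1$ such that $|\gamma\wedge\gamma'|\leq c|\gamma||\gamma'|$ for all $(1,1)$-forms, and put
$$\delta_1:=\frac{1}{32Ac}.$$
This is an absolute constant. Since $\delta_1<1$, a real $(1,1)$-form $\omega$ with $|\omega-\omega_0|\leq\delta_1$ is a Hermitian metric.
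\vspace{0.15cm}

{\bf Lemma 4}. {\em For $k=1,2,\dots$, let $\beta_k$ be a real $(1,1)$-form and $\Phi_k$ a real $(2,2)$-form. Assume that, uniformly on $X$,}
$$|\beta_k|\leq\delta_1,\qquad |\nabla\beta_k|=O(k),\qquad|\Phi_k|=O(k^{-1}),\qquad|\nabla\Phi_k|=O(1).$$
{\em Then for large $k$ there is a smooth real $(1,1)$-form $\alpha_k$ with $\sup|\alpha_k|=O(k^{-1/4})$ such that}
$$\Phi_k+2(\omega_0+\beta_k)\wedge\alpha_k+\alpha_k^2$$
{\em is pluriclosed.}
\vspace{0.15cm}

{\em Proof}. By Lemma 3 (a), it is enough to find a smooth fixed point, of the stated size, of the map
$$F(\alpha):=-R(\Phi_k+2\beta_k\wedge\alpha+\alpha^2).$$

(i): Choose real vector fields $\xi_1,\dots,\xi_s$ which span every tangent space. For $I=(i_1,\dots,i_m)$ put $\nabla_I:=\nabla_{\xi_{i_1}}\cdots\nabla_{\xi_{i_m}}$, and define
$$[u]_m:=\sum_{|I|=m}\|\nabla_Iu\| .$$
Then $[u]_0+\dots+[u]_m$ is equivalent to the norm of $W^{m,16}$. The principal symbol of $\nabla_I$ is scalar, so $\nabla_IR-R\nabla_I$ has order at most $m-1$. By Lemma 3 (b),
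\begin{equation}
[Ru]_m\leq A[u]_m+C_m\sum_{l<m}[u]_l .
\end{equation}
As $X$ has real dimension $8$, the Gagliardo--Nirenberg inequality gives
\begin{equation}
\sup|u|\leq C\,[u]_0^{1/2}\,([u]_0+[u]_1)^{1/2}.
\end{equation}

(ii): In this step the constants $C$ are independent of $k$. We equip $W^{1,16}$ with the norm
$$N(u):=[u]_0+k^{-3/2}[u]_1 .$$
Then $N(\Phi_k)=O(k^{-1})$, and (2) gives $\sup|u|\leq Ck^{3/4}N(u)$. For large $k$, (1) and the Leibniz rule yield
\begin{align*}
N(R\Phi)&\leq 2A\,N(\Phi),\\
N(\beta_k\wedge u)&\leq(c\delta_1+Ck^{-1/2})N(u)\leq2c\delta_1N(u),\\
N(u\wedge u')&\leq Ck^{3/4}N(u)N(u').
\end{align*}
Put $\rho_k:=4A\,N(\Phi_k)=O(k^{-1})$. We have
$$F(u)-F(u')=-R\bigl((2\beta_k+u+u')\wedge(u-u')\bigr).$$
So on the ball $N\leq\rho_k$ the Lipschitz constant of $F$ is at most
$$8Ac\delta_1+Ck^{3/4}\rho_k=\tfrac14+O(k^{-1/4}).$$
Moreover $N(F(0))\leq\rho_k/2$. Thus, for large $k$, the map $F$ is a contraction of this ball.

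The smooth forms $\alpha^{(0)}:=0$, $\alpha^{(j+1)}:=F(\alpha^{(j)})$ converge in $W^{1,16}$ to a fixed point $\alpha_k$. All of them, and the limit, are bounded by $Ck^{-1/4}$ in the uniform norm.
\vspace{0.12cm}

(iii): It remains to prove that $\alpha_k$ is smooth. Fix $k$ so large that also $\sup|\alpha^{(j)}|\leq\delta_1$ for all $j$. The constants may now depend on $k$ and $m$, but not on $j$. We show by induction on $m$ that $\{\alpha^{(j)}\}$ is bounded in $W^{m,16}$. For $m=1$ this is (ii).

Let $m\geq2$, and write $\alpha=\alpha^{(j)}$ and $x_j=[\alpha]_m$. Since $W^{m-1,16}$ is an algebra, $\Phi_k+2\beta_k\wedge\alpha+\alpha^2$ is bounded in $W^{m-1,16}$. For $|I|=m$, the difference
$$\nabla_I(2\beta_k\wedge\alpha+\alpha^2)-2(\beta_k+\alpha)\wedge\nabla_I\alpha$$
is a sum of products in which each factor $\alpha$ is differentiated at most $m-1$ times. Such a derivative of $\alpha$ is bounded in $L^{16}$, and by (2) its uniform norm is at most $C(1+x_j)^{1/2}$. Hence (1) gives
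$$x_{j+1}\leq4Ac\delta_1\,x_j+C(1+x_j)^{1/2}=\tfrac18x_j+C(1+x_j)^{1/2}.$$
So $\{x_j\}$ is bounded. Therefore $\alpha_k\in W^{m,16}$ for every $m$, and $\alpha_k$ is smooth.
\vspace{0.2cm}

The next two lemmas adapt Nash's method for isometric embeddings [N]. The error is written as a sum of elementary terms, and each term is removed by a rapidly rotating perturbation. Lemma 4 lets us carry out each removal exactly, so finitely many steps suffice.
\vspace{0.15cm}

{\bf Lemma 5}. {\em Let $\omega$ be a real $(1,1)$-form and let $\Phi=\Phi(\varphi,v)$ be an elementary form. Assume that $|\omega-\omega_0|+2|\partial\varphi||v|\leq\delta_1$ on $X$. Then for every $\epsilon>0$ there is a real $(1,1)$-form $\omega'$ such that}
$$|\omega'-\omega|\leq2|\partial\varphi||v|+\epsilon,\qquad
\ddb(\omega'^2)=\ddb(\omega^2-\Phi).$$

{\em Proof}. Consider the real $(1,1)$-form
$$\gamma_k:=ie^{ik\varphi}\,\partial\varphi\wedge\bar v+ie^{-ik\varphi}\,v\wedge\dbar\varphi .$$
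It satisfies $|\gamma_k|\leq2|\partial\varphi||v|$. Each of its two summands has square zero, so
$$\gamma_k^2=2\,(i\partial\varphi\wedge\bar v)\wedge(iv\wedge\dbar\varphi)=-\Phi .$$
Put $\eta_k:=k^{-1}e^{ik\varphi}\,\bar v\wedge\omega$. Then
$$\partial\eta_k=ie^{ik\varphi}\,\partial\varphi\wedge\bar v\wedge\omega+k^{-1}e^{ik\varphi}\,\partial(\bar v\wedge\omega).$$
It follows that
$$(\omega+\gamma_k)^2=\omega^2-\Phi+2(\partial\eta_k+\dbar\bar\eta_k)+\Phi_k,$$
where $\Phi_k:=-4k^{-1}\,\mathrm{Re}\bigl(e^{ik\varphi}\,\partial(\bar v\wedge\omega)\bigr)$.

The forms $\beta_k:=\omega-\omega_0+\gamma_k$ and $\Phi_k$ satisfy the assumptions of Lemma 4. Let $\alpha_k$ be the form given there, and put $\omega':=\omega+\gamma_k+\alpha_k$. Then
$$\omega'^2-(\omega^2-\Phi)=2(\partial\eta_k+\dbar\bar\eta_k)+\bigl(\Phi_k+2(\omega_0+\beta_k)\wedge\alpha_k+\alpha_k^2\bigr).$$
Both terms on the right are pluriclosed. For large $k$ we also have $|\alpha_k|\leq\epsilon$.
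\vspace{0.2cm}

{\bf Lemma 6}. {\em There are absolute constants $r,B>0$ with the following property. Let $\tau>0$ be a number, and let $\Xi$ be a real $(2,2)$-form with $|\Xi-\tau\omega_0^2|\leq r\tau$. Then $\Xi$ is a finite sum of elementary forms $\Phi(\varphi_\nu,v_\nu)$ such that, at every point,}
$$\sum_\nu2|\partial\varphi_\nu||v_\nu|\leq B\sqrt\tau .$$

{\em Proof}. Let $V$ be the space of constant real $(2,2)$-forms on ${\mathbb C}^4$, and put $\omega_{\rm st}:=i\sum dz_j\wedge d\bar z_j$. The forms
$$2(i\zeta\wedge\bar\zeta)\wedge(iw\wedge\bar w),$$
with $\zeta,w$ orthonormal $(1,0)$-covectors, form one $U(4)$-orbit. This orbit spans $V$ (cf. [De, III.1.4]), and its mean is a positive multiple of $\omega_{\rm st}^2$. A nonzero linear function which is non-negative on the orbit is therefore positive at $\omega_{\rm st}^2$. So $\omega_{\rm st}^2$ is an interior point of the convex cone generated by the orbit.

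Hence there are finitely many members $e_1,\dots,e_L$ of the orbit, given by pairs $(\zeta_l,w_l)$, which span $V$ and of which $\omega_{\rm st}^2$ is a combination with positive coefficients. Choose linear functions $a_l$ on $V$ such that $\sum a_l(\Theta)e_l=\Theta$ for all $\Theta\in V$ and $a_l(\omega_{\rm st}^2)>0$. Then choose $r,M>0$ so that $0<a_l\leq M$ on the closed ball of radius $2r$ around $\omega_{\rm st}^2$.

Take adapted coordinates at $x\in X$. On a small neighborhood of $x$, the form $\Xi/\tau$ takes its values in this ball, and the constant forms $\zeta_l$, $w_l$ have $\omega_0$-norm at most $2$. Refine these neighborhoods to a finite covering of multiplicity at most $9$, and take subordinate functions $\chi_j\geq0$ with $\sum\chi_j^2=1$.

In the chart belonging to $\chi_j$, each $\zeta_l$ is $\partial$ of a real linear function. Let $\varphi_{jl}$ be a real function on $X$ which agrees with it near the support of $\chi_j$, and put
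$$v_{jl}:=\chi_j\,a_l(\Xi)^{1/2}\,w_l .$$
This form is smooth, and $\sum_{j,l}\Phi(\varphi_{jl},v_{jl})=\sum_j\chi_j^2\,\Xi=\Xi$. At each point at most $9L$ of the $v_{jl}$ are nonzero. So we may take $B=72L\sqrt M$.
\vspace{0.2cm}

{\bf Theorem 7}. {\em There is an absolute constant $\delta>0$ with the following property. Let $X$ be a compact complex manifold of dimension $4$. Assume that there are a Hermitian metric $\omega_0$ and a pluriclosed real $(2,2)$-form $\Psi$ on $X$ with}
$$|\Psi-\omega_0^2|_{\omega_0}\leq\delta$$
{\em at every point. Then $X$ has an astheno-K\"ahler metric.}
\vspace{0.15cm}

{\em Proof}. Choose an absolute constant $0<\tau<1$ with $B\sqrt\tau\leq\delta_1/2$, and put $\delta:=r\tau$. The form $\Xi:=\omega_0^2-(1-\tau)\Psi$ satisfies
$$|\Xi-\tau\omega_0^2|=(1-\tau)\,|\omega_0^2-\Psi|\leq r\tau .$$
By Lemma 6 we can write $\Xi=\sum_{\nu=1}^J\Phi(\varphi_\nu,v_\nu)$ with $\sum2|\partial\varphi_\nu||v_\nu|\leq\delta_1/2$.

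Starting from $\omega_0$, we apply Lemma 5 successively with $\epsilon=\delta_1/(2J)$. We obtain forms $\omega_1,\dots,\omega_J$ such that
$$|\omega_\mu-\omega_0|\leq\sum_{\nu\leq\mu}2|\partial\varphi_\nu||v_\nu|+\mu\epsilon,\qquad
\ddb\omega_\mu^2=\ddb\Bigl(\omega_0^2-\sum_{\nu\leq\mu}\Phi(\varphi_\nu,v_\nu)\Bigr).$$
The first inequality guarantees the assumption of Lemma 5 at the following step. It also gives $|\omega_J-\omega_0|\leq\delta_1$, so $\omega_J$ is a Hermitian metric. Finally,
$$\ddb\omega_J^2=\ddb(\omega_0^2-\Xi)=(1-\tau)\,\ddb\Psi=0 .$$

\begin{center}
{\bf 2. Application: Astheno-K\"ahler Moishezon manifolds}
\end{center}

A compact complex manifold is of class ${\cal C}$ if it is bimeromorphic to a compact K\"ahler manifold. Moishezon manifolds are of class ${\cal C}$. The $\ddb$-lemma holds on manifolds of class ${\cal C}$ [D-G-M-S], so on such a manifold a cycle which is homologous to zero is $\ddb$-exact as a current. If the manifold is also astheno-K\"ahler, then no nonzero effective cycle of codimension two is homologous to zero.

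This rules out Hironaka's threefold [H], which contains an effective curve homologous to zero. We shall see that in dimension four such a curve is no longer an obstruction.

We work in the following situation.
\vspace{0.12cm}

(*): $\pi:X\to Y$ is a bimeromorphic morphism from a compact complex manifold of dimension $4$ onto a normal K\"ahler space. It is an isomorphism over the complement of a finite set $\{y_1,\dots,y_s\}$. We put $Z_i:=\pi^{-1}(y_i)$ and $Z:=\bigcup Z_i$.
\vspace{0.12cm}

Here a K\"ahler form on $Y$ is given locally by smooth strictly plurisubharmonic potentials.
\vspace{0.15cm}

{\bf Proposition 8}. {\em In the situation $(*)$, assume that there is a K\"ahler form $\kappa$ on a neighborhood of $Z$ such that $[\kappa^2]|_Z$ lies in the image of $H^4(X,{\mathbb R})\to H^4(Z,{\mathbb R})$. Then $X$ is astheno-K\"ahler.}
\vspace{0.15cm}

{\em Proof}. Let $\theta$ be the pull-back of a K\"ahler form of $Y$. It is closed and semipositive on $X$, and positive on $X\setminus Z$. Let $\Theta$ be a closed real $4$-form on $X$ with $[\Theta]|_Z=[\kappa^2]|_Z$. On a small neighborhood $U$ of $Z$ we can write
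$$\theta=i\ddb\psi,\qquad\kappa^2=\Theta+d\eta$$
with a real function $\psi$ and a real $3$-form $\eta$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on an open neighborhood $U'$ of $Z$. For $\epsilon>0$ put
\begin{align*}
\omega_\epsilon&:=\theta+\epsilon\chi\kappa,\\
\Psi_\epsilon&:=\theta^2+2\epsilon\,i\ddb(\chi\psi\kappa)+\epsilon^2\bigl(\Theta+d(\chi\eta)\bigr)^{2,2}.
\end{align*}
Then $\omega_\epsilon$ is a Hermitian metric on $X$. For any closed $4$-form $\Omega$ we have $\dbar\Omega^{2,2}=-\partial\Omega^{1,3}$, so $\Omega^{2,2}$ is pluriclosed. Hence $\Psi_\epsilon$ is pluriclosed.

On $U'$ we have $\Psi_\epsilon=\omega_\epsilon^2$. On the compact set $X\setminus U'$ we have $\omega_\epsilon\geq\theta>0$ and $\Psi_\epsilon-\omega_\epsilon^2=O(\epsilon)$. Therefore
$$\sup_X|\Psi_\epsilon-\omega_\epsilon^2|_{\omega_\epsilon}=O(\epsilon).$$
The metrics $\omega_\epsilon$ degenerate along $Z$, but the constant $\delta$ of Theorem 7 does not depend on the metric. So Theorem 7 applies when $\epsilon$ is small.
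\vspace{0.2cm}

{\bf Corollary 9}. {\em In the situation $(*)$, assume that $\pi$ is projective over a neighborhood of each $y_i$, and that each $Z_i$ is an irreducible curve or an irreducible surface. Then the following are equivalent.}

(a) {\em $X$ is astheno-K\"ahler.}

(b) {\em No nonzero combination, with non-negative coefficients, of the surfaces among the $Z_i$ vanishes in $H_4(X,{\mathbb R})$.}
\vspace{0.15cm}

{\em Proof}. The manifold $X$ is of class ${\cal C}$. Let $\omega$ be astheno-K\"ahler, and suppose that (b) fails for a combination $\sum a_i[Z_i]$. This current equals $i\ddb T$ for some current $T$. Then
$$0<\sum a_i\int_{Z_i}\omega^2=\int_XT\wedge i\ddb\omega^2=0,$$
which is absurd.

Conversely, assume (b). The origin is not in the convex hull of the classes of the surfaces $Z_i$. So there is a class $u\in H^4(X,{\mathbb R})$ which is positive on each of them.

A neighborhood of $Z_i$ embeds in some ${\mathbb C}^M\times{\mathbb P}^N$, and hence carries a K\"ahler form $\kappa_i$. We take these neighborhoods disjoint. If $Z_i$ is a curve, then $H^4(Z_i,{\mathbb R})=0$. If $Z_i$ is a surface, then integration identifies $H^4(Z_i,{\mathbb R})$ with ${\mathbb R}$, and we rescale $\kappa_i$ so that $\int_{Z_i}\kappa_i^2=(u.Z_i)$. Now Proposition 8 applies.
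\vspace{0.15cm}

{\bf Remark}. Condition (b) is automatic if $X$ is holomorphic symplectic and the $Z_i$ are Lagrangian planes. Indeed, the normal bundle of such a plane is $\Omega^1_{{\mathbb P}^2}$, so $(c_2(X).Z_i)=-3$ for all $i$.
\vspace{0.2cm}

We now construct a non-K\"ahler example. It is Hironaka's construction [H], applied to a curve and a surface in a fourfold. Locally the two resolutions below are the two sides of the flip studied by Kawamata [Ka].

In ${\mathbb P}^4$ consider the plane and the conic
$$\Sigma:=\{X_3=X_4=0\},\qquad Q:=\{X_2=X_4=0,\ X_0X_1=X_3^2\}.$$
They meet exactly in $(1:0:0:0:0)$ and $(0:1:0:0:0)$. In the chart $X_0=1$ we use the coordinates $x_1=X_1-X_3^2$, $x_2=X_2$, $y=X_3$, $z=X_4$. In the chart $X_1=1$ we do the same with $X_0$ and $X_1$ exchanged. In both charts
$$\Sigma=\{y=z=0\},\qquad Q=\{x_1=x_2=z=0\},$$
and the ideal of $\Sigma\cup Q$ is $(z,\,x_1y,\,x_2y)$.

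Let $Y$ be the blowing up of ${\mathbb P}^4$ along $\Sigma\cup Q$. It is a projective variety. Its fibers over the two points of $\Sigma\cap Q$ have dimension at most $2$. So the exceptional Cartier divisor has exactly two components $E_\Sigma$ and $E_Q$, lying over $\Sigma$ and $Q$, and it equals $E_\Sigma+E_Q$.

The chart of $Y$ where $x_1y$ generates the ideal is smooth, with coordinates $x_1$, $y$, $x_2/x_1$, $z/(x_1y)$. The chart for $x_2y$ is similar. In the chart where $z$ generates the ideal, put $w_j=x_jy/z$. This chart is the four-dimensional normal cone
$$W:=\left\{\mathrm{rank}\begin{pmatrix}z&x_1&x_2\\ y&w_1&w_2\end{pmatrix}\leq1\right\}.$$
Thus $Y$ has exactly two singular points $y_1$, $y_2$, and each is the vertex of a copy of $W$.

Write the matrix as $(a_\mu b_\nu)$ with $a=(a_1,a_2)$ and $b=(b_0,b_1,b_2)$. Let $\lambda\in{\mathbb C}^*$ act by $(a,b)\mapsto(\lambda^{-1}a,\lambda b)$. Then
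$$z=a_1b_0,\qquad E_Q=\{a_1=0\},\qquad E_\Sigma=\{b_0=0\}.$$
The cone $W$ has two small resolutions, both projective over $W$:
$$W_1:=\{b\neq0\}/{\mathbb C}^*,\qquad W_2:=\{a\neq0\}/{\mathbb C}^* .$$
The exceptional set of $W_1$ is $P:=\{a=0\}\cong{\mathbb P}^2$, and that of $W_2$ is $\Gamma:=\{b=0\}\cong{\mathbb P}^1$.

Let $\pi:X\to Y$ be obtained by using $W_1$ at $y_1$ and $W_2$ at $y_2$. Equivalently, we blow up $E_Q$ over $Y\setminus\{y_2\}$ and $E_\Sigma$ over $Y\setminus\{y_1\}$, and glue. So $X$ is a smooth complete rational variety of dimension $4$. We keep the names $E_\Sigma$, $E_Q$ for the strict transforms.
\vspace{0.15cm}

{\bf Proposition 10}. {\em The fourfold $X$ is astheno-K\"ahler and is not K\"ahler.}
\vspace{0.15cm}

{\em Proof}. The divisor $E_\Sigma$ cuts out a line on $P$. Hence $(E_\Sigma^2.P)=1$, and $P$ is not homologous to zero. Since $P$ is the only two-dimensional fiber of $\pi$, Corollary 9 shows that $X$ is astheno-K\"ahler.

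Put $E:=E_\Sigma\cup E_Q$. Then $X\setminus E\cong{\mathbb P}^4\setminus(\Sigma\cup Q)$. As $\Sigma\cup Q$ has real codimension $4$, the group $H^2(X\setminus E,{\mathbb R})$ is spanned by the hyperplane class $H$. By the exact sequence
$$H_6(E,{\mathbb R})\to H^2(X,{\mathbb R})\to H^2(X\setminus E,{\mathbb R}),$$
the space $H^2(X,{\mathbb R})$ is spanned by $H$, $E_\Sigma$ and $E_Q$.

Let $\ell$ be a line in $P$. From the local description, $(E_\Sigma.\ell)=1$ and $(E_Q.\Gamma)=1$. The classes $H$ and $E_\Sigma+E_Q$ come from $Y$, so they vanish on $\ell$ and on $\Gamma$. Hence $(E_Q.\ell)=(E_\Sigma.\Gamma)=-1$. Thus every class in $H^2(X,{\mathbb R})$ vanishes on the effective cycle $\ell+\Gamma$, and $X$ has no K\"ahler form.
\vspace{0.2cm}

To pass to higher dimensions we use Gauduchon's theorem [G]: for a Hermitian metric $\omega$ on a compact complex manifold of dimension $n$, there is a smooth function $u>0$ such that $u\,\omega^{n-1}$ is pluriclosed.
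\vspace{0.15cm}

{\bf Lemma 11}. {\em Let $X$ be a compact astheno-K\"ahler manifold of dimension $4$, and let $M$ be a compact K\"ahler manifold. Then $X\times M$ is astheno-K\"ahler.}
\vspace{0.15cm}

{\em Proof}. Let $m=\dim M\geq1$. Take an astheno-K\"ahler metric $\omega$ on $X$, a function $u>0$ on $X$ with $\ddb(u\omega^3)=0$, and a K\"ahler form $\sigma$ on $M$. Put
$$\Omega:=u^{m/(m+2)}\,\omega+u^{-2/(m+2)}\,\sigma .$$
Then $\Omega^{m+2}$ is a linear combination, with constant coefficients, of
$$\omega^2\wedge\sigma^m,\qquad u\,\omega^3\wedge\sigma^{m-1},\qquad u^2\omega^4\wedge\sigma^{m-2},$$
where the last form is absent for $m=1$. The first two are pluriclosed by the choice of $\omega$ and $u$. The last is closed because $u^2\omega^4$ has top degree on $X$.
\vspace{0.2cm}

{\bf Theorem 12}. {\em For every $n\geq4$ there is a smooth complete rational variety of dimension $n$ which has an astheno-K\"ahler metric and no K\"ahler metric. In particular, for $n\geq4$, an astheno-K\"ahler manifold of class ${\cal C}$ need not be K\"ahler, and an astheno-K\"ahler Moishezon manifold need not be projective.}
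\vspace{0.15cm}

{\em Proof}. Take $X\times{\mathbb P}^{n-4}$, with $X$ as in Proposition 10. It is astheno-K\"ahler by Proposition 10 and Lemma 11. It is not K\"ahler because it contains $X$ as a submanifold.
\vspace{0.15cm}

{\bf Remark}. By [Ch], the bound $n\geq4$ is sharp. The manifolds of Theorem 12 are simply connected and satisfy the $\ddb$-lemma. They also carry balanced metrics, by [A-B]. For $n\geq5$ our examples are products, and we do not claim an analogue of Theorem 7 in those dimensions.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

\noindent [A-B] L. Alessandrini, G. Bassanelli: Modifications of compact balanced manifolds, C. R. Acad. Sci. Paris {\bf 320} (1995), 1517--1522.

\noindent [Ch] I. Chiose: Obstructions to the existence of K\"ahler structures on compact complex manifolds, Proc. Amer. Math. Soc. {\bf 142} (2014), 3561--3568.

\noindent [C-R] I. Chiose, R. R\u{a}sdeaconu: Remarks on astheno-K\"ahler manifolds, Bott--Chern and Aeppli cohomology groups, Ann. Global Anal. Geom. {\bf 63} (2023).

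\noindent [D-G-M-S] P. Deligne, P. Griffiths, J. Morgan, D. Sullivan: Real homotopy theory of K\"ahler manifolds, Invent. Math. {\bf 29} (1975), 245--274.

\noindent [De] J.-P. Demailly: Complex analytic and differential geometry, online book.

\noindent [D-S] S. Donaldson, D. Sullivan: Quasiconformal 4-manifolds, Acta Math. {\bf 163} (1989), 181--252.

\noindent [F-G-V] A. Fino, G. Grantcharov, L. Vezzoni: Astheno-K\"ahler and balanced structures on fibrations, Int. Math. Res. Not. (2019), 7093--7117.

\noindent [G] P. Gauduchon: Le th\'eor\`eme de l'excentricit\'e nulle, C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

\noindent [H] H. Hironaka: An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures, Ann. of Math. {\bf 75} (1962), 190--208.

\noindent [I-M] T. Iwaniec, G. Martin: Quasiregular mappings in even dimensions, Acta Math. {\bf 170} (1993), 29--81.

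\noindent [J-Y] J. Jost, S.-T. Yau: A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry, Acta Math. {\bf 170} (1993), 221--254.

\noindent [Ka] Y. Kawamata: Small contractions of four dimensional algebraic manifolds, Math. Ann. {\bf 284} (1989), 595--600.

\noindent [K-S] K. Kodaira, D. C. Spencer: On deformations of complex analytic structures, III, Ann. of Math. {\bf 71} (1960), 43--76.

\noindent [L-U] A. Latorre, L. Ugarte: On non-K\"ahler compact complex manifolds with balanced and astheno-K\"ahler metrics, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 90--93.

\noindent [N] J. Nash: $C^1$ isometric imbeddings, Ann. of Math. {\bf 60} (1954), 383--396.

\noindent [S] M. Schweitzer: Autour de la cohomologie de Bott--Chern, arXiv:0709.3528.

\noindent [T] M. Taylor: Pseudodifferential operators, Princeton University Press, 1981.

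\end{document}
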